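\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{ex}[df]{Example}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LAvb}{$\mathcal{LA}$-vector bundle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\tq}{\widetilde q}
\newcommand{\ddt}{\frac{d}{dt}\Big|_0}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\let\phi=\varphi

\begin{document}

\title{{\bf A SHORT PROOF OF THE COTANGENT DOUBLE THEOREM FOR LIE BIALGEBROIDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we give a short proof of Mackenzie's theorem \cite[3.2]{Mac98}
that Lie algebroid structures on a vector bundle $A$ and on its dual make up a
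Lie bialgebroid exactly when they make $T^*A$ a double Lie algebroid. We use
the original definition, with all three of its conditions. The argument follows
a single quantity: the defect $\Delta_A(\omega,\eta)$ by which the differential
of $A$ fails to be a derivation of the Schouten bracket of $A^*$.

Firstly, the linearity conditions hold for any two structures, by a count of
degrees.

Secondly, if $E$ measures the failure of the anchor of $T^*A\to A$ to be a
morphism, then one use of the Jacobi identity gives
$$
[E\omega^{(0)},\eta\up] = -\Delta_A(\omega,\eta)\up .
$$
Here $\omega^{(0)}$ is a complete lift and $\eta\up$ a vertical lift.

Thirdly, the bialgebroid condition on the duals of $T^*A$ concerns the pair
$(TA,TA^*)$, and the defect of this pair is the tangent lift of $\Delta_A$.
Both identities can be read in either direction, so the converse needs no
separate proof.

The proof in \cite{Mac98} rests on the criterion of Mackenzie and Xu
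\cite[6.2]{MX}, which it applies both to $A$ and to $TA$, and on properties of
the canonical involution and of Tulczyjew's map. The theorem was published in
\cite{Mac11}, with a shortened definition. It can also be obtained by combining
Voronov's description of all double Lie algebroids by commuting homological
vector fields \cite{Vor} with Roytenberg's description of Lie bialgebroids by
commuting Hamiltonians \cite{Roy}. Other general descriptions of double Lie
algebroids are given in \cite{GJMM} and \cite{MP}. We use none of these
results, and the criterion of Mackenzie and Xu is reproved on the way. What we
assume are the standard constructions recalled in \S1 and \S3, none of which
involves any compatibility between $A$ and $A^*$.

The lifts which we use are not new. They go back to \cite{Mor} and \cite{YI},
and for Lie algebroids their calculus is due to Grabowski and Urba\'nski
\cite{GU1}, \cite{GU2}; the device of applying the Jacobi identity against a
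vertical lift occurs in \cite{GU2}, for Nijenhuis deformations. That a linear
multivector field is determined by the derivation which it induces is familiar
from \cite{ILX}. Closest to our second step is Bursztyn and Cabrera's extension
of \cite[6.2]{MX} to linear multivector fields \cite[6.1]{BC}, which is proved
by a case--by--case local calculation.

\section{THE COTANGENT BUNDLE AND ITS TWO DUALS}

We first fix conventions; see \cite{Book} for the background. The {\em forms}
on a Lie algebroid $L$ are the sections of $\bigwedge L^*$, and $d_L$ is their
differential. A vector bundle map between Lie algebroids is a morphism if and
only if its pullback on forms commutes with the differentials \cite{Vai}. The
Schouten bracket on $\Gamma\bigwedge L$ extends the bracket of sections and the
action $[X,f]$ of the anchor, by the rules
\begin{gather*}
[P,Q] = -(-1)^{(|P|-1)(|Q|-1)}[Q,P],\\
[P,Q\wedge S] = [P,Q]\wedge S + (-1)^{(|P|-1)|Q|}Q\wedge[P,S].
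\end{gather*}
Write $\ell_X$ for the linear function on $L^*$ defined by $X\in\Gamma L$. The
dual Poisson structure on $L^*$ is given by
$\{\ell_X,\ell_Y\}=\ell_{[X,Y]}$, $\{\ell_X,f\}=[X,f]$ and $\{f,g\}=0$.

The cotangent Lie algebroid of a Poisson structure $\pi$ has
$[dF,dG]=d\{F,G\}$ and $\pi^\#(dF)=\{F,\,\cdot\,\}$. Its forms are the
multivector fields and its differential is $d_\pi=[\pi,\,\cdot\,]$. The Jacobi
identity for the Schouten bracket therefore gives
\begin{equation}\label{eq:jacobi}
d_\pi[P,Q] = [d_\pi P,Q] + (-1)^{|P|-1}[P,d_\pi Q].
\end{equation}

Let $(\A;A^H,A^V;M)$ be a double vector bundle with core $K$. We call
$\A\to A^H$ the vertical structure and $\A\to A^V$ the horizontal one. Their
duals $\A^{*V}$ and $\A^{*H}$ are also vector bundles over $K^*$, the
projections being given by restriction to the core directions. They are dual to
one another over $K^*$ under
\begin{equation}\label{eq:pairing}
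\langle\Phi,\Psi\rangle = \langle\Psi,z\rangle - \langle\Phi,z\rangle,
\qquad \Phi\in\A^{*V},\ \Psi\in\A^{*H},
\end{equation}
where $z\in\A$ is any element for which the right hand side is defined. The
signs are those of \cite[\S1]{Mac98}.

Now let $A\to M$ be a vector bundle. All the statements to be proved are local
on $M$, so we take coordinates $x^\mu$ and dual frames $e_i$ of $A$ and
$\epsilon^i$ of $A^*$. Let $u^i$ and $\xi_i$ be the resulting fibre coordinates
on $A$ and $A^*$. We refer to the $x^\mu$ together with a local frame as
{\em generators}. A derivation of an algebra of forms, possibly along a pullback
map, vanishes as soon as it vanishes on generators.

On $TA$ we have coordinates $(x,u,\dot x,\dot u)$. The fibre coordinates are
$(u,\dot u)$ over $TM$ and $(\dot x,\dot u)$ over $A$. The {\em tangent pairing}
$$
\llangle\ ,\ \rrangle = \dot\xi_iu^i+\xi_i\dot u^i
$$
identifies $TA^*\to TM$ with the dual of $TA\to TM$. On $T^*A^*$ we give the
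covector $p_\mu dx^\mu+u^id\xi_i$ the coordinates $(x,\xi,u,p)$. The fibre
coordinates are $(u,p)$ over $A^*$ and $(\xi,p)$ over $A$. The canonical
isomorphism of double vector bundles $R\colon T^*A^*\to T^*A$ of
\cite[5.5]{MX} is
\begin{equation}\label{eq:R}
R(p_\mu dx^\mu+u^id\xi_i) = -p_\mu dx^\mu+\xi_i du^i,
\end{equation}
the image being a covector at $(x,u)$. Exchanging $A$ and $A^*$ replaces $R$ by
$R^{-1}$.

Take $\A=T^*A$, so that $A^H=A$, $A^V=A^*$ and $K^*=TM$. Then $\A^{*V}=TA$.
Define $N\colon TA^*\to\A^{*H}$ by
$\langle N\mathcal X,R\mathcal F\rangle=-\langle\mathcal F,\mathcal X\rangle$
for $\mathcal F\in T^*A^*$. For $\Phi\in TA$ and $\mathcal X\in TA^*$ we have
$$
\langle\Phi,R\mathcal F\rangle=-p_\mu\dot x^\mu+\xi_i\dot u^i,\qquad
\langle N\mathcal X,R\mathcal F\rangle=-p_\mu\dot x^\mu-u^i\dot\xi_i .
$$
Since $-p$ is the core coordinate of $T^*A$, the map $N$ is an isomorphism of
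double vector bundles which is the identity on $A^*$ and on $TM$. By
subtraction, (\ref{eq:pairing}) becomes
\begin{equation}\label{eq:N}
\langle\Phi,N\mathcal X\rangle=-\llangle\mathcal X,\Phi\rrangle .
\end{equation}

\section{DOUBLE LIE ALGEBROIDS AND LIE BIALGEBROIDS}

From now on $A$ and $A^*$ are Lie algebroids, with anchors $a$ and $a_*$, and
no relation between them is assumed. Forms on $A$ carry both the differential
$d_A$ and the Schouten bracket of $A^*$. Their {\em defect} is
\begin{equation}\label{eq:defect}
\Delta_A(\omega,\eta)
= d_A[\omega,\eta]-[d_A\omega,\eta]-(-1)^{|\omega|-1}[\omega,d_A\eta].
\end{equation}

\begin{df}\label{df:bi}
{\bf \cite{MX}, \cite{KS}}
The pair $(A,A^*)$ is a {\em Lie bialgebroid} if $\Delta_A=0$.
\end{df}

For fixed $\omega$, the operator $\Delta_A(\omega,\,\cdot\,)$ is the commutator
of the derivations $d_A$ and $[\omega,\,\cdot\,]$, minus the derivation
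$[d_A\omega,\,\cdot\,]$, so it is a derivation. Also $\Delta_A$ has the same
graded skew--symmetry as the bracket. Hence $\Delta_A=0$ if it vanishes on pairs
of generators.

The next result is known \cite[3.10]{MX}, \cite{KS}. We include a proof so as
to be independent of those papers.

\begin{lem}\label{lem:dual}
$\Delta_A=0$ if and only if $\Delta_{A^*}=0$.
\end{lem}

\pf
Let $f,g$ be functions, and take $X,Y$ among the $e_i$ and $\phi,\psi$ among the
$\epsilon^i$. Their pairings are constant, so $\iota_Xd_A\phi=L_X\phi$ and
$d_A\phi(X,Y)=-\langle\phi,[X,Y]\rangle$. For a 2--form $\omega$ we have
$[\omega,f]=-\iota_{d_{A^*}f}\,\omega$ and
$$
[\phi,\omega](X,Y)
= a_*(\phi)(\omega(X,Y))-\omega(L_\phi X,Y)-\omega(X,L_\phi Y).
$$
Substituting in (\ref{eq:defect}) gives
\begin{align*}
\Delta_A(f,g) &= -\langle d_Af,d_{A^*}g\rangle-\langle d_Ag,d_{A^*}f\rangle,\\
\Delta_A(\phi,f)(X) &=
   \bigl([a(X),a_*(\phi)]-a_*(L_X\phi)+a(L_\phi X)\bigr)f,\\
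\Delta_A(\phi,\psi)(X,Y) &= -\langle[\phi,\psi],[X,Y]\rangle
   +a(X)\langle[\phi,\psi],Y\rangle-a(Y)\langle[\phi,\psi],X\rangle\\
&\quad +a_*(\phi)\langle\psi,[X,Y]\rangle
   +\langle L_X\psi,L_\phi Y\rangle-\langle L_Y\psi,L_\phi X\rangle\\
&\quad -a_*(\psi)\langle\phi,[X,Y]\rangle
   -\langle L_X\phi,L_\psi Y\rangle+\langle L_Y\phi,L_\psi X\rangle .
\end{align*}
The three lines of the last formula are $d_A[\phi,\psi]$, $-[\phi,d_A\psi]$ and
$[\psi,d_A\phi]$, evaluated on $X,Y$. Now exchange $A$ with $A^*$, $X$ with
$\phi$, and $Y$ with $\psi$. The first and third right hand sides are unchanged,
and the second changes sign.
\boom

We now recall the definition of \cite[\S2]{Mac98}. Suppose that two parallel
sides of a double vector bundle are Lie algebroids. It is called an {\em \LAvb}
if the projection, zero section, addition and scalar multiplications in the
other direction are Lie algebroid morphisms. For a double vector bundle $\A$
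whose four sides are all Lie algebroids, there are three conditions.

\subsection{Condition I}

{\em The vertical Lie algebroids make $\A$ an \LAvb, and so do the horizontal
ones.}

\subsection{Condition II}

{\em The vertical anchor $\A\to T(A^H)$ is a morphism, over the anchor of $A^V$,
from the horizontal Lie algebroid to the tangent prolongation $T(A^H)\to TM$.
The same holds with horizontal and vertical exchanged.}

\bigskip

Under Condition I the Poisson structures on $\A^{*V}$ and $\A^{*H}$ are linear
over $K^*$; for $T^*A$ we will see this directly. The first makes the dual
$(\A^{*V})^\dagger$ of $\A^{*V}\to K^*$ a Lie algebroid. The second makes
$\A^{*V}\to K^*$ itself a Lie algebroid, its sections being regarded as linear
functions on $\A^{*H}$ by (\ref{eq:pairing}). Finally, $\A^{*H}\to K^*$ receives
the Lie algebroid structure of $(\A^{*V})^\dagger$ through the pairing, taken
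with the sign which induces the identity on the side $A^V$.

\subsection{Condition III}

{\em The pair $(\A^{*V},(\A^{*V})^\dagger)$ is a Lie bialgebroid over $K^*$.
Moreover these structures over $K^*$, with those of $A^H$ and $A^V$, make
$\A^{*V}$ and $\A^{*H}$ \LAvb s.}

\begin{df}{\bf \cite{Mac98}}
$\A$ is a {\em double Lie algebroid} if Conditions {\em I, II} and {\em III}
hold.
\end{df}

\section{COMPLETE AND VERTICAL LIFTS}

Let $m_t$ be a curve in $M$ with velocity $v$ at $t=0$. For an integer $r\geq0$,
a function $f$ and a section $X$ of $A$, put
$$
f^{(r)}(v)=\ddt t^rf(m_t),\qquad X^{(r)}(v)=\ddt t^rX(m_t)\in TA.
$$
For a form $\omega$ on $A$, define a form on $TA\to TM$ by
$$
\omega^{(r)}(\dot y_1,\dots,\dot y_n)=\ddt t^r\omega(y_1(t),\dots,y_n(t)),
$$
where the $y_j(t)$ are curves in $A$ over $m_t$. Thus $r=0$ gives the complete
lift, $r=1$ gives the vertical lift, and all higher lifts are zero. In
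particular $\omega^{(1)}$ is the pullback of $\omega$ across $TA\to A$. The
lifts of the generators $x^\mu,\epsilon^i$ are the generators
$\dot x^\mu,\dot u^i$ (for $r=0$) and $x^\mu,u^i$ (for $r=1$). For
$\phi\in\Gamma A^*$, the tangent pairing identifies the 1--form $\phi^{(r)}$
with the section $\phi^{(r)}$ of $TA^*$. The definitions give at once
\begin{gather}
\omega^{(r)}\bigl(X_1^{(s_1)},\dots,X_n^{(s_n)}\bigr)
   =\omega(X_1,\dots,X_n)^{(r+s_1+\dots+s_n)},\label{eq:eval}\\
(\omega\wedge\eta)^{(r+s)}
   =\omega^{(r)}\wedge\eta^{(s+1)}+\omega^{(r+1)}\wedge\eta^{(s)}.
   \label{eq:prod}
\end{gather}
The {\em tangent prolongation} \cite[5.1]{MX} is the Lie algebroid structure on
$TA\to TM$ for which
\begin{equation}\label{eq:prol}
[X^{(r)},Y^{(s)}]=[X,Y]^{(r+s)},\qquad [X^{(r)},f^{(s)}]=[X,f]^{(r+s)}.
\end{equation}
We always give $TA$ and $TA^*$ these structures.

\begin{lem}\label{lem:lift}
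For forms $\omega,\eta$ on $A$,
$$
d_{TA}\omega^{(r)}=(d_A\omega)^{(r)},\qquad
[\omega^{(r)},\eta^{(s)}]=[\omega,\eta]^{(r+s)}.
$$
\end{lem}

\pf
Evaluate $d_{TA}\omega^{(r)}$ on lifted sections by the Cartan formula. By
(\ref{eq:eval}) and (\ref{eq:prol}), each term is the lift of the corresponding
term for $d_A\omega$. This proves the first equation. In degrees $0$ and $1$ the
second is (\ref{eq:prol}) for $A^*$. It passes to wedge products, in either
argument, by (\ref{eq:prod}) and the Leibniz rule.
\boom

Next let $\pi$ be the Poisson structure on $A^*$ dual to $A$. The forms on
$T^*A^*\to A^*$ are the multivector fields on $A^*$, and the 1--forms $u^i$ and
$p_\mu$ are the vector fields $\partial^i=\partial/\partial\xi_i$ and
$\partial_\mu=\partial/\partial x^\mu$. Write $\omega\up$ for the pullback of
$\omega$ across $T^*A^*\to A$. It is obtained by replacing each $\epsilon^i$ by
$\partial^i$, so that $[\omega\up,\eta\up]=0$.

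If $a(e_i)=a_i^\mu\partial_\mu$ and $[e_i,e_j]=c_{ij}^ke_k$, then
\begin{equation}\label{eq:pi}
\pi=\tfrac12c_{ij}^k\,\xi_k\,\partial^i\wedge\partial^j
    +a_i^\mu\,\partial^i\wedge\partial_\mu .
\end{equation}
So $d_\pi x^\mu=a^\mu_i\partial^i$ and
$d_\pi\partial^k=-\frac12c^k_{ij}\partial^i\wedge\partial^j$. These are the
formulas for $d_A$ on generators, and therefore
\begin{equation}\label{eq:up}
d_\pi\omega\up=(d_A\omega)\up .
\end{equation}

Let $D$ be either of the Lie algebroids $TA\to TM$ and $T^*A^*\to A^*$, and let
$\tq\colon D\to A$ be its other projection. Each fibre coordinate $w$ of $\tq$
is a form on $D$: the $\dot x^\mu$ and $\xi_i$ have degree $0$, and the
$\dot u^i$ and $p_\mu$ have degree $1$. Call a form on $D$ {\em basic} if it is
some $\tq^{\,*}\omega$, and {\em linear} if it is a sum of terms
$w\wedge\tq^{\,*}\omega$. Each generator is basic or linear. By
(\ref{eq:prod}), every complete lift $\omega^{(0)}$ is linear.

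\begin{prop}\label{prop:LA}
In both cases $d_D$ preserves linear forms, and $D$, with the given structure on
$A\to M$, is an \LAvb.
\end{prop}

\pf
By Lemma~\ref{lem:lift} and (\ref{eq:up}), we have
$d_D\,\tq^{\,*}=\tq^{\,*}d_A$. So $\tq$ is a morphism and $d_D$ preserves basic
forms. Each $d_Dw$ is linear. For $TA$ it is a complete lift, by
Lemma~\ref{lem:lift}. For $T^*A^*$ it is $-\iota_{d\xi_i}\pi$ or
$-L_{\partial_\mu}\pi$, and these are linear by (\ref{eq:pi}). Hence $d_D$
preserves linear forms.

Since $\tq$ is a fibrewise surjective morphism over a surjective submersion,
$D\times_AD$ is a Lie subalgebroid of $D\times D$, and its projections
$\mathrm{pr}_1,\mathrm{pr}_2$ are morphisms. Pullback by the addition is
$\mathrm{pr}_1^*$ on basic forms and $\mathrm{pr}_1^*+\mathrm{pr}_2^*$ on linear
forms. Pullback by the scalar $t$ fixes basic forms and multiplies linear forms
by $t$. Pullback by the zero section sends $\tq^{\,*}\omega$ to $\omega$ and
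linear forms to $0$. Each of these commutes with the differentials on basic and
on linear forms, hence on generators, and hence on all forms.
\boom

\section{THE COTANGENT DOUBLE THEOREM}

Let $\pi_A$ be the Poisson structure on $A$ dual to $A^*$; as before, $\pi$ is
the Poisson structure on $A^*$. The vertical Lie algebroid of $\A=T^*A$ is the
cotangent Lie algebroid of $\pi_A$. The horizontal one is the cotangent Lie
algebroid of $\pi$, carried across by $R$. The sides $A$ and $A^*$ have their
given structures.

\begin{thm}\label{thm:main}
Let $A$ and $A^*$ be Lie algebroids on $M$, with no compatibility assumed. Then
$\A=T^*A$ satisfies Condition {\em I} and the second part of Condition
{\em III}, and the following are equivalent:
\begin{enumerate}
\item[{\em (i)}] $(A,A^*)$ is a Lie bialgebroid;
\item[{\em (ii)}] $\pi_A^\#\circ R\colon T^*A^*\to TA$ is a Lie algebroid
morphism over $a_*$;
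\item[{\em (iii)}] $\pi^\#\circ R^{-1}\colon T^*A\to TA^*$ is a Lie algebroid
morphism over $a$;
\item[{\em (iv)}] $(\A^{*V},(\A^{*V})^\dagger)$ is a Lie bialgebroid;
\item[{\em (v)}] $\A$ is a double Lie algebroid.
\end{enumerate}
\end{thm}

\pf
Condition I is Proposition~\ref{prop:LA} for $T^*A^*$, together with the same
statement with $A$ and $A^*$ exchanged. Condition II consists of (ii) and (iii),
and the first part of Condition III is (iv). So it is enough to prove the second
part of Condition III, and that each of (ii), (iii), (iv) is equivalent to (i).

Consider (ii). Write $a_*(\epsilon^i)=b^{i\mu}\partial_\mu$ and
$[\epsilon^i,\epsilon^j]=\gamma^{ij}_k\epsilon^k$. By (\ref{eq:R}), the map
$\pi_A^\#\circ R$ sends $(x,\xi,u,p)$ to the vector
$\xi_i\{u^i,\,\cdot\,\}-p_\mu\{x^\mu,\,\cdot\,\}$ at $(x,u)$. It therefore covers
$a_*$, and its pullback $\Theta$ on forms is given by
\begin{equation}\label{eq:Theta}
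\Theta\omega^{(1)}=\omega\up,\qquad
\Theta\dot x^\mu=b^{i\mu}\xi_i,\qquad
\Theta\dot u^j=\gamma^{ij}_k\,\xi_i\,\partial^k+b^{j\mu}\partial_\mu .
\end{equation}
In particular $\Theta$ takes linear forms to linear forms.

\begin{lem}\label{lem:key}
$[\Theta\omega^{(0)},\eta\up]=[\omega,\eta]\up$ for all forms $\omega,\eta$ on
$A$.
\end{lem}

\pf
Both sides obey the same Leibniz rule in $\eta$. They also do so in $\omega$,
because
$$
\Theta(\omega\wedge\zeta)^{(0)}
=\Theta\omega^{(0)}\wedge\zeta\up+\omega\up\wedge\Theta\zeta^{(0)}
$$
and $\omega\up,\zeta\up$ have zero bracket with $\eta\up$. On generators,
(\ref{eq:Theta}) gives
$$
[\Theta\dot x^\mu,x^\nu]=0,\quad
[\Theta\dot x^\mu,\partial^i]=-b^{i\mu},\quad
[\Theta\dot u^j,x^\mu]=b^{j\mu},\quad
[\Theta\dot u^j,\partial^i]=\gamma^{ji}_k\partial^k .
$$
These are the lifts of $[x^\mu,x^\nu]$, $[x^\mu,\epsilon^i]$,
$[\epsilon^j,x^\mu]$ and $[\epsilon^j,\epsilon^i]$.
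\boom

Put $E=\Theta\circ d_{TA}-d_\pi\circ\Theta$. This is a derivation along $\Theta$,
and (ii) says that $E=0$. By Lemma~\ref{lem:lift} and (\ref{eq:up}), we always
have $E\omega^{(1)}=0$. So (ii) holds if and only if $E\omega^{(0)}=0$ for all
$\omega$. Now use Lemma~\ref{lem:lift} and (\ref{eq:jacobi}), and then
Lemma~\ref{lem:key} and (\ref{eq:up}):
\begin{align}
[E\omega^{(0)},\eta\up]
&=[\Theta(d_A\omega)^{(0)},\eta\up]-d_\pi[\Theta\omega^{(0)},\eta\up]
   +(-1)^{|\omega|-1}[\Theta\omega^{(0)},d_\pi\eta\up]\nonumber\\
&=\bigl([d_A\omega,\eta]-d_A[\omega,\eta]
   +(-1)^{|\omega|-1}[\omega,d_A\eta]\bigr)\up\nonumber\\
&=-\Delta_A(\omega,\eta)\up .\label{eq:first}
\end{align}
Thus $E=0$ implies $\Delta_A=0$. On the other hand $E\omega^{(0)}$ is linear, by
Proposition~\ref{prop:LA}, say
$$
E\omega^{(0)}=\xi_i\,(\alpha^i)\up+\partial_\mu\wedge(\beta^\mu)\up .
$$
Its brackets with $\partial^i=(\epsilon^i)\up$ and with $x^\mu$ are
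$-(\alpha^i)\up$ and $\pm(\beta^\mu)\up$. If $\Delta_A=0$, these vanish by
(\ref{eq:first}), and so $E\omega^{(0)}=0$. Hence (ii) is equivalent to (i).

Exchanging $A$ and $A^*$ shows that (iii) is equivalent to $\Delta_{A^*}=0$, and
so to (i) by Lemma~\ref{lem:dual}.

For (iv) we must identify the structures over $K^*=TM$, as in
\cite[\S3]{Mac98} and \cite[5.6]{MX}.

\begin{lem}\label{lem:duals}
The Lie algebroids $\A^{*V}$ and $(\A^{*V})^\dagger$ are the tangent
prolongations $TA$ and $TA^*$, with the tangent pairing. The map
$N\colon TA^*\to\A^{*H}$ is an isomorphism of Lie algebroids over $TM$.
\end{lem}

\pf
For a function $F$ on the manifold $A$, the linear function on $TA$ defined by
the section $dF$ of $T^*A$ is $F^{(0)}$, and the pullback of $F$ is $F^{(1)}$.
So the Poisson structure on $\A^{*V}=TA$ is, by definition,
$$
\{F^{(r)},G^{(s)}\}=\{F,G\}^{(r+s)}.
$$
Take $F$ and $G$ to be functions $\ell_\phi$ or functions on $M$. Since
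$(\ell_\phi)^{(r)}=\ell_{\phi^{(r)}}$, we obtain the relations which define the
Poisson structure dual to the prolongation (\ref{eq:prol}) of $A^*$. Thus the
Poisson structure is linear over $TM$, and $(\A^{*V})^\dagger=TA^*$.

In the same way, the Poisson structure which $TA^*$ has as the dual of $T^*A^*$
is also dual to the prolongation $TA$. The map $N$ is anti--Poisson, since it is
the dual of the Lie algebroid isomorphism $R^{-1}$ composed with fibrewise
negation. By (\ref{eq:N}) it also reverses the sign of the pairing. So composing
$N$ with the negation of $TA^*\to TM$, which is again anti--Poisson, gives a
Poisson isomorphism over $TM$ which takes the tangent pairing to
(\ref{eq:pairing}). The Lie algebroid structure induced on $\A^{*V}$ is
therefore that of $TA$.

Lastly, by (\ref{eq:N}), the identification of $\A^{*H}$ with
$(\A^{*V})^\dagger=TA^*$ which fixes the side $A^*$ is $N^{-1}$.
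\boom

The second part of Condition III is now Proposition~\ref{prop:LA} for $TA$ and
for $TA^*$. Condition (iv) says that $\Delta_{TA}=0$. Applying
Lemma~\ref{lem:lift} to each term of (\ref{eq:defect}) gives
\begin{equation}\label{eq:second}
\Delta_{TA}(\omega^{(r)},\eta^{(s)})=\Delta_A(\omega,\eta)^{(r+s)}.
\end{equation}
If $\Delta_A=0$, then $\Delta_{TA}$ vanishes on generators, and so is zero. If
$\Delta_{TA}=0$, take $r+s=1$; since $\omega\mapsto\omega^{(1)}$ is injective,
$\Delta_A=0$. Hence (iv) is equivalent to (i), and Theorem~\ref{thm:main} is
proved.
\boom

The equivalence of (i) and (v) is \cite[3.2]{Mac98}, and that of (i) and (ii) is
\cite[6.2]{MX}. Voronov \cite{Vor} showed that Condition II is redundant for
every double Lie algebroid, and it is omitted from the definition in
\cite{Mac11}. Since (iv) alone is equivalent to (i), the theorem above holds for
either definition. For the cotangent double, the redundancy is visible in
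(\ref{eq:first}) and (\ref{eq:second}), whose right hand sides are lifts of the
same defect.

One point about Definition~\ref{df:bi} should be noted. The bialgebroid equation
is often imposed only on sections, as $\Delta_A(\phi,\psi)=0$ for
$\phi,\psi\in\Gamma A^*$. In rank at least $2$ this is equivalent to
$\Delta_A=0$. For replacing $\psi$ by $f\psi$ gives
$\Delta_A(\phi,f)\wedge\psi=0$ for all $\psi$, so that $\Delta_A(\phi,f)=0$, and
replacing $\phi$ by $g\phi$ then gives $\Delta_A(g,f)=0$. In particular there is
no ambiguity in (iv), since $TA$ has even rank. In rank $1$ the equation on
sections is empty, and the full condition is needed for the theorem to be true.

\begin{ex}\rm
Let $M=\mathbb R$, and let $A$ and $A^*$ be trivial line bundles with
$a(e_1)=a_*(\epsilon^1)=\partial/\partial x$. The equation on sections holds
because $\bigwedge^2A^*=0$. However $\Delta_A(x,x)=-2$, so (ii) fails by
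(\ref{eq:first}), and $T^*A$ is not a double Lie algebroid.
\end{ex}

\end{document}
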